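\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{plain}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\Cd}{{\mathfrak C}_1^\dagger}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Mod}{Mod}

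\title[Accessible categories with limits: a short proof]
{A short proof of the characterization of accessible categories with a class of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a class of weights $\Psi$ with a companion $\fC$, Lack and Tendas
described the accessible $\V$-categories with $\Psi$-limits by means of
$\fC$-virtual colimits, $\fC$-virtual reflections, and $\fC$-models of
sketches. We prove their theorem by a single cycle of implications. The key
step passes directly from a virtual reflection to a sketch, from which both
accessibility and the existence of $\Psi$-limits are then read off. The proof
rests on two lemmas, proved here from the basic properties of locally
presentable $\V$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The limits that exist in an accessible category can often be detected from its
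colimits, and from the sketches that present it. The first result of this kind
is due to Gabriel and Ulmer \cite{GU}, and in the enriched setting to
\cite{Kel,BQR}: an accessible category is complete exactly when it is
cocomplete, and exactly when it is presented by a limit sketch. Diers
\cite{Die} found the analogue for connected limits, which correspond to
multicolimits and to limit/coproduct sketches. For wide pullbacks the matching
notions are the polycolimits of Lamarche \cite{Lam} and the galoisian sketches
of Ageron \cite{Age}. If no limits are required, what remains is Lair's theorem
that the accessible categories are the sketchable ones \cite{Lai,BQR}.

Lack and Tendas \cite{LT} found one statement behind all of these. They pair a
class of weights $\Psi$ with a {\em companion} $\fC$, a supply of colimit
diagrams commuting with $\Psi$-limits. For each $\V$-category $\A$ this gives a
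$\V$-category $\Cd\A$, whose objects are the representable $\V$-functors
$\A\to\V$ and the colimits of representables allowed by $\fC$. The definitions
are recalled in Section~\ref{sec:main}.

\begin{teo}[{\cite[Theorems 1.5, 3.19 and 3.27]{LT}}]\label{main}
Let $\fC$ be a companion for a class of weights $\Psi$. Let $\A$ be a
$\V$-category, assumed non-empty if some weight in $\Psi$ has empty domain.
Then these conditions are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\A$ is accessible and has $\Psi$-limits;
\item $\A$ is accessible and $\Cd\A$ is cocomplete;
\item $\A$ is accessible and $\Cd\A$ has colimits of representables;
\item $\A$ is equivalent to an accessibly embedded and $\fC$-virtually
reflective subcategory of some $[\C,\V]$;
\item $\A\simeq\Mod_\fC(\Sk)$ for a sketch $\Sk$ all of whose models are
$\fC$-models.
\end{enumerate}
When the companion $\fC$ is accessible, one may add:
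\begin{enumerate}
\item[(6)] $\A\simeq\Mod_\fC(\Sk)$ for some sketch $\Sk$.
\end{enumerate}
\end{teo}

The hypothesis attached to (6) is that of \cite[Theorem~3.27]{LT}, although it
is not repeated in the introduction of that paper. The proviso about the empty
$\V$-category is left implicit there. Neither can be dropped, as we show in
Section~\ref{sec:examples}. Condition (5), which works for every companion,
comes from \cite[Proposition~3.22]{LT}.

The proof in \cite{LT} has three stages. A version of the theorem is first
proved for an auxiliary class of {\em $\Psi$-precontinuous} $\V$-functors, it
is then transferred to companions, and sketches are treated last. Along the way
it quotes the Day--Lack theorem on limits of small functors
\cite[Theorem~3.8]{DL} and four results of \cite{LTv}: the comparison of small
and accessible $\V$-functors (Proposition~4.9), the accessibility of accessibly
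embedded virtually reflective subcategories (Corollary~4.24), their description
by virtual orthogonality (Proposition~4.29), and the existence of certain
limits of accessible $\V$-categories (Corollary~5.7).

We quote none of these results, and do not use precontinuity. Instead we prove
\[ (1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1). \]
The saving comes from $(4)\Rightarrow(5)$. The sketch can be built from the
virtual reflection alone, before $\A$ is known to be accessible or to have any
limits. Those two properties then have to be proved only once, for models of
sketches, where closure under $\Psi$-limits is immediate from the definition of
companion. Two lemmas support the argument. Lemma~\ref{inverter} says that
inverting a set of maps between accessible $\V$-functors gives an accessible
$\V$-category, and Lemma~\ref{recognition} supplies the maps to invert. Used
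together they also raise the index of accessibility, so this too need not be
quoted.

What we offer is this shorter route; the techniques have a history. The chain
argument in Lemma~\ref{inverter} goes back to Ulmer \cite{Ulm}, and we follow
the pattern of Positselski's account \cite[Section~3]{Pos}. For $\V=\Set$ the
accessibility of inverters is a case of the Limit Theorem of Makkai and Par\'e
\cite{MP}. The criterion in Lemma~\ref{recognition} is the virtual
orthogonality of \cite{LTv}, stated in \cite[Proposition~2.12]{LT} for
subcategories already known to be accessible. In proving it we use the
observation of \cite[Lemma~3.3]{LTv} that flatness descends along fully
faithful $\V$-functors, and a closure argument similar to those used for the
solution-set condition in \cite[Chapter~2]{AR}; see also \cite{HM}. Our sketch
is a variant of the one in \cite[Proposition~3.22]{LT}.

\subsection*{Outline}
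Section~\ref{sec:setting} fixes the notation and proves the two lemmas; neither
$\Psi$ nor $\fC$ appears in it. In Section~\ref{sec:main} we recall companions
and their models, prove Theorem~\ref{main}, and deduce the relative version
\cite[Theorem~3.18]{LT}. Section~\ref{sec:examples} contains the two examples
mentioned above.

\section{The general setting}\label{sec:setting}

The base $\V$ is symmetric monoidal closed and locally presentable. As in
\cite{LT}, choose $\lambda$ such that $\V$ is locally $\lambda$-presentable as
a closed category; the letters $\alpha,\beta$ denote regular cardinals
$\geq\lambda$. Weights have small domain, and so does every presheaf
$\V$-category $[\C,\V]$. Subcategories are full. They are also replete, except
that small ones are given by a set of representatives.

A weight is {\em $\alpha$-small} if its domain has fewer than $\alpha$ objects
and its values, and the hom-objects of its domain, are $\alpha$-presentable. A
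weight $M$ is {\em $\alpha$-flat} if $M*-$ preserves $\alpha$-small limits in
$\V$; thus $\beta$-flat implies $\alpha$-flat for $\beta\geq\alpha$. A
$\V$-functor is {\em $\alpha$-accessible} if its domain has $\alpha$-flat
colimits and it preserves them. A $\V$-category $\A$ is
{\em $\alpha$-accessible} if it has $\alpha$-flat colimits and a small
subcategory $\G$ of {\em $\alpha$-generators}: each $\A(G,-)$ with $G\in\G$ is
$\alpha$-accessible, and each object of $\A$ is an $\alpha$-flat colimit of
objects of $\G$. {\em Accessible} means $\alpha$-accessible for some $\alpha$,
and {\em accessibly embedded} means closed under $\alpha$-flat colimits for
some $\alpha$.

A {\em presentation} of $F\colon\A\to\V$ is a natural isomorphism
\[ FA\cong M*\A(H-,A), \]
where $M\colon\D\op\to\V$ is a weight and $H\colon\D\op\to\A$. We call $F$
{\em small} if it has a presentation.

Besides the calculus of weighted colimits and elementary facts about ordinary
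locally presentable categories \cite[Chapter~1]{AR}, we use the following. The
first two items are in \cite{Kel}, whose (7.4) covers general $\alpha$.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(F1)] Conical $\alpha$-filtered colimits are $\alpha$-flat. If a small
$\B$ has $\alpha$-small colimits, then any weight $\B\op\to\V$ preserving
$\alpha$-small limits is $\alpha$-flat.
\item[(F2)] If $\K=[\C,\V]$, the ordinary category $\K_0$ is locally
$\alpha$-presentable. Its $\alpha$-presentable objects form a small subcategory
$\K_\alpha$, which contains the representables and is closed under
$\alpha$-small colimits. For $X\in\K_\alpha$ the $\V$-functor $\K(X,-)$ is
$\alpha$-accessible.
\item[(F3)] Let $U\colon\G\to\A$ be the inclusion of a subcategory of
$\alpha$-generators. Every $\alpha$-accessible $F\colon\A\to\V$ has the
presentation $FA\cong FU*\A(U-,A)$. The $\V$-functor
$J\colon\A\to[\G\op,\V]$ with $JA=\A(U-,A)$ is fully faithful and
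$\alpha$-accessible.
\end{enumerate}
For (F3), note that $J$ is $\alpha$-accessible by definition. The canonical
maps $FU*\A(U-,A)\to FA$ and $\A(A,B)\to[\G\op,\V](JA,JB)$ are invertible for
$A\in\G$ by Yoneda, and their invertibility passes to $\alpha$-flat colimits
in~$A$.

By (F2), every $\K(X,-)$ is accessible, and in particular so is every limit
functor $\{N,-\}=[\D,\V](N,-)$. Hence accessible $\V$-functors $\A\to\V$ on an
accessible $\A$ are closed under pointwise small limits, as well as colimits.

\begin{Def}
A subcategory $\A$ of $\K=[\C,\V]$ is an {\em inverter class} if there is a
small family $(\sigma_i\colon P_i\to Q_i)_{i\in I}$ of $\V$-natural
transformations between accessible $\V$-functors $\K\to\V$ such that $\A$
consists of the objects at which every $\sigma_i$ is invertible.
\end{Def}

Clearly inverter classes are stable under small intersections, and under
inverse images along accessible $\V$-functors between presheaf $\V$-categories.

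\begin{lema}\label{inverter}
An inverter class $\A\subseteq\K$ is accessibly embedded, and is
$\beta$-accessible for arbitrarily large $\beta$.
\end{lema}

\begin{proof}
Take $\alpha$ such that all $P_i$ and $Q_i$ are $\alpha$-accessible. Then $\A$
is closed under $\alpha$-flat colimits. Regard the family as one transformation
$\sigma\colon P\to Q$ of ordinary functors $\K_0\to\V_0^I$, both preserving
$\alpha$-filtered colimits. Let $\kappa\geq\alpha$ be any regular cardinal such
that $P$ and $Q$ send $\K_\alpha$ to $\kappa$-presentable objects, and put
$\beta=(2^\kappa)^+$.

First, $P$ and $Q$ preserve $\beta$-presentable objects (compare
\cite[Theorem~2.19]{AR}). Indeed, for regular $\gamma$, the colimit of a
diagram is the $\gamma$-filtered colimit of the colimits of its restrictions to
subgraphs of size $<\gamma$. With $\gamma=\beta$, this makes any $X\in\K_\beta$
a retract of the colimit $X'$ of a diagram in $\K_\alpha$ of size at most
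$2^\kappa$. With $\gamma=\alpha$, it makes $X'$ an $\alpha$-filtered colimit of
objects of $\K_\alpha$, indexed by a poset of size at most
$(2^\kappa)^\alpha=2^\kappa$. So $PX'$ and $QX'$ are $\beta$-small colimits of
$\beta$-presentable objects.

Now let $L\in\A$. It is the colimit of the canonical diagram on the
$\beta$-filtered ordinary category $\K_\beta/L$, and $P$ and $Q$ preserve this
colimit. Given $f\colon X\to L$ in $\K_\beta/L$, there are an arrow
$u\colon X\to X'$ of $\K_\beta/L$ and a map $d\colon QX\to PX'$ with
\begin{equation}\label{diagonal}
d\,\sigma_X=Pu,\qquad \sigma_{X'}\,d=Qu.
\end{equation}
For $QX$ is $\beta$-presentable, so $\sigma_L^{-1}\,Qf$ factors through some
$d\colon QX\to PX'$, and by filteredness we may suppose that there is an arrow
$u$. The two equations hold after composing with $PX'\to PL$ and $QX'\to QL$
respectively. Since $PX$ and $QX$ are $\beta$-presentable, they hold after
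moving $X'$ further along the diagram.

Start from $X_0=X$, repeat this step, and take colimits at limit ordinals. As
$\alpha<\beta$, we obtain a chain $(X_j)_{j\leq\alpha}$ in $\K_\beta/L$ with
maps $d_j\colon QX_j\to PX_{j+1}$. An $\alpha$-chain is $\alpha$-filtered, so
$PX_\alpha$ and $QX_\alpha$ are the colimits of the $PX_j$ and the $QX_j$ for
$j<\alpha$. By \eqref{diagonal} these two chains interleave,
\[ PX_0\xrightarrow{\ \sigma\ }QX_0\xrightarrow{\ d_0\ }PX_1
\xrightarrow{\ \sigma\ }QX_1\xrightarrow{\ d_1\ }\cdots, \]
and the $d_j$ induce an inverse to $\sigma_{X_\alpha}$. Thus $X_\alpha\in\A$.

We have shown that every object of $\K_\beta/L$ maps to an object of the full
subcategory $(\A\cap\K_\beta)/L$, which is therefore $\beta$-filtered and
final. By (F1) and (F2), $\A\cap\K_\beta$ is a subcategory of
$\beta$-generators for $\A$.
\end{proof}

Next let $\A$ be any subcategory of $\K=[\C,\V]$, let $X\in\K$, and suppose
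that the restriction $\K(X,-)|_\A$ has a presentation with weight $M_X$ and
diagram $H_X$. By Yoneda, the presentation is induced by a map
$\eta_X\colon M_X\to\K(X,H_X-)$. Together with composition in $\K$, this gives
for {\em every} $L\in\K$ a comparison
\[ c_{X,L}\colon M_X*\K(H_X-,L)\longrightarrow\K(X,L). \]
It is $\V$-natural in $L$, both sides are accessible in $L$, and it is
invertible when $L\in\A$.

\begin{lema}\label{recognition}
Let $\A\subseteq\K=[\C,\V]$ be closed under $\alpha$-flat colimits.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(a)] Let $\B\subseteq\K$ be small, contain the representables, and be
closed under $\alpha$-small colimits. Suppose that for each $X\in\B$ we have a
presentation of $\K(X,-)|_\A$ with $H_X$ landing in $\A\cap\B$. Then
\[ \A=\{L\in\K\mid c_{X,L}\text{ is invertible for all }X\in\B\}. \]
In particular, $\A$ is an inverter class.
\item[(b)] If a presentation of $\K(X,-)|_\A$ is given for every $X\in\K$, then
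there is a $\B$ for which these presentations satisfy the hypotheses of
\textup{(a)}.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Suppose that $c_{X,L}$ is invertible for all $X\in\B$. Write
$E\colon\E\to\B$ for the inclusion of $\E=\A\cap\B$, and consider the weight
$W=\K(E-,L)$ on $\E$. For $X\in\B$ we have
\begin{align*}
W*\K(X,E-)&\cong M_X\square*\bigl(W*\K(H_X\square,E-)\bigr)
 \tag{presentation}\\
&\cong M_X\square*\K(H_X\square,L)\tag{Yoneda in $\E$}\\
&\cong \K(X,L).\tag{by $c_{X,L}$}
\end{align*}
By associativity, the composite is the map induced by composition in $\K$, so
it is natural in $X$. Hence $\Lan_{E\op}W$ is the weight
$W'=\K(-,L)\colon\B\op\to\V$. This preserves $\alpha$-small limits, and so is
$\alpha$-flat by (F1). Since $E$ is fully faithful,
\[ W*T\cong W*(\Ran_ET)E\cong W'*\Ran_ET \]
naturally in $T\in[\E,\V]$. As $\Ran_E$ is a right adjoint, $W$ is
$\alpha$-flat too. Finally, taking $X$ representable in the first display shows
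that the canonical map $W*E\to L$ in $\K$ is pointwise invertible. So $L$ is an
$\alpha$-flat colimit of objects of $\A$, and lies in $\A$.

(b) Let $\B_0$ consist of the representables. Form $\B_{j+1}$ by adding to
$\B_j$ the objects in the image of $H_X$ for each $X\in\B_j$, and a colimit for
each $\alpha$-small weighted diagram in $\B_j$. Take unions at limit ordinals.
Then $\B=\bigcup_{j<\alpha}\B_j$ is small, and it is as required because any
fewer than $\alpha$ of its objects lie in a single $\B_j$.
\end{proof}

\begin{cor}\label{small}
Let $\A$ be an accessible $\V$-category.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(a)] A $\V$-functor $\A\to\V$ is small if and only if it is accessible.
\item[(b)] If $\A$ is an accessibly embedded subcategory of a presheaf
$\V$-category, it is an inverter class there.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $\G$ be a subcategory of $\alpha$-generators. By (F3) we may identify
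$\A$ with a subcategory of $\K=[\G\op,\V]$ closed under $\alpha$-flat colimits,
and $\G$ with the representables. For $X\in\K_\alpha$, the $\V$-functor
$\K(X,-)|_\A$ is $\alpha$-accessible, so has a presentation with diagram in
$\G$. Thus Lemma~\ref{recognition}(a) applies with $\B=\K_\alpha$, and by
Lemma~\ref{inverter}, $\A$ is $\beta$-accessible for arbitrarily large $\beta$.
By (F3), every accessible $\A\to\V$ is therefore small. Conversely, the
representables $\A(A,-)=\K(A,-)|_\A$ are accessible, and so are their small
colimits.

(b) The restriction to $\A$ of each representable is accessible, hence small by
(a). Apply Lemma~\ref{recognition}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Companions and sketches}

The definitions in this subsection are those of \cite[Section~3]{LT}.

\begin{Def}
A {\em colimit type} $\fC$ assigns a subcategory $\fC_M\subseteq[\D,\V]$ to
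each weight $M\colon\D\op\to\V$. A presentation $FA\cong M*\A(H-,A)$ is {\em of
type $\fC$} if $\A(H-,A)\in\fC_M$ for all $A\in\A$. We write $\Cd\A$ for the
opposite of the $\V$-category of those $F\colon\A\to\V$ which are representable
or have a presentation of type $\fC$. A subcategory $\A\subseteq\K$ is
{\em $\fC$-virtually reflective} if $\K(X,-)|_\A$ lies in $\Cd\A$ for all
$X\in\K$.
\end{Def}

Since $\Cd\A$ contains the representables, the Yoneda lemma shows that a
colimit exists in $\Cd\A$ precisely when the corresponding pointwise limit of
$\V$-functors lies in $\Cd\A$, and is then given by that limit. A $\V$-category
$\A$ is {\em virtually cocomplete} if every pointwise small limit of
representables $\A\to\V$ is a small $\V$-functor.

\begin{Def}
A colimit type $\fC$ is a {\em companion} for a class of weights $\Psi$ if:
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(I)] each non-empty $\fC_M$ is closed under $\Psi$-limits in $[\D,\V]$,
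and $M*-\colon\fC_M\to\V$ preserves them;
\item[(II)] whenever $\A$ has $\Psi$-limits and is virtually cocomplete,
$\Cd\A$ contains every small $\V$-functor $\A\to\V$ that preserves
$\Psi$-limits.
\end{enumerate}
It is an {\em accessible} companion if moreover each $\fC_M$ is accessible and
accessibly embedded in $[\D,\V]$.
\end{Def}

\begin{Def}
A {\em sketch} $\Sk$ is a small $\V$-category $\mathcal T$ with a set of
cylinders $N\to\mathcal T(T,H-)$ and a set of cocylinders
$M\to\mathcal T(H-,T)$. A {\em model} is an $F\colon\mathcal T\to\V$ for which
the induced maps
\begin{equation}\label{model}
FT\longrightarrow\{N,FH\}\qquad\text{and}\qquad M*FH\longrightarrow FT,
\end{equation}
one for each cylinder and each cocylinder respectively, are invertible. It is a
{\em $\fC$-model} if also $FH\in\fC_M$ for each cocylinder. These span
subcategories $\Mod_\fC(\Sk)\subseteq\Mod(\Sk)\subseteq[\mathcal T,\V]$.
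\end{Def}

\subsection{The characterization theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$. By Corollary~\ref{small}(a), the small $\V$-functors
$\A\to\V$ are the accessible ones, so they are closed under pointwise limits.
In particular $\A$ is virtually cocomplete, and by (II) every small
$\Psi$-continuous $\V$-functor lies in $\Cd\A$. Conversely, every object of
$\Cd\A$ is small and $\Psi$-continuous: it is either representable or a
composite $\A\to\fC_M\to\V$ of $\V$-functors that are $\Psi$-continuous by (I).
Both properties are stable under pointwise limits, so $\Cd\A$ is cocomplete.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$. Take the embedding $J\colon\A\to\K=[\G\op,\V]$ of (F3).
For $X\in\K$, the $\V$-functor $\K(X,J-)$ sends $A$ to $\{X,\A(U-,A)\}$. It is
thus a pointwise limit of representables, and lies in $\Cd\A$ by (3).

$(4)\Rightarrow(5)$. Let $\A\subseteq\K=[\C,\V]$ be as in (4). For each
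$X\in\K$ choose a presentation of $\K(X,-)|_\A$: if this $\V$-functor is
representable, use the unit weight and a representing object $H_X$; otherwise
use a presentation of type $\fC$. Take $\B$ as in Lemma~\ref{recognition}(b),
and let $Y\colon\C\to\B\op$ be given by the Yoneda embedding. Define a sketch
$\Sk$ on $\B\op$ by including, for each $X\in\B$:
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(i)] the Yoneda isomorphism $X\cong\B\op(X,Y-)$, as a cylinder;
\item[(ii)] in the representable case, the arrow $\eta_X\colon H_X\to X$ of
$\B\op$, as a cylinder with unit weight;
\item[(iii)] in the other case, $\eta_X\colon M_X\to\B\op(H_X-,X)$, as a
cocylinder.
\end{enumerate}
A $\V$-functor $F\colon\B\op\to\V$ sends the cylinders (i) to limits just when
the unit $F\to\Ran_Y(FY)$ is invertible. Since $Y$ is fully faithful,
$L\mapsto\Ran_YL=\K(-,L)$ is an equivalence from $\K$ to the $\V$-category of
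such $F$. For $F=\K(-,L)$, the map \eqref{model} belonging to (ii) or (iii) is
$c_{X,L}$. So Lemma~\ref{recognition}(a) gives $\A\simeq\Mod(\Sk)$. Every model
is a $\fC$-model, because in case (iii) we have
$\K(H_X-,L)=\A(H_X-,L)\in\fC_{M_X}$ for all $L\in\A$.

$(5)\Rightarrow(1)$. The maps \eqref{model} are transformations between
accessible $\V$-functors of $F$. Hence $\Mod_\fC(\Sk)=\Mod(\Sk)$ is an inverter
class, and is accessible by Lemma~\ref{inverter}.

Let $F$ be the pointwise limit of a diagram of $\fC$-models, with weight in
$\Psi$. Some $\fC$-model exists: this is clear if the diagram is non-empty, and
holds by our assumption on $\A$ otherwise. So $\fC_M$ is non-empty for each
cocylinder of $\Sk$, and (I) shows that $FH\in\fC_M$ and that $M*FH\to FT$ is a
limit of invertible maps. Each $FT\to\{N,FH\}$ is also a limit of invertible
maps, since limits commute with limits. Thus $F$ is a $\fC$-model.

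Finally, let $\fC$ be accessible. Trivially (5) implies (6). For
$(6)\Rightarrow(1)$, each $\fC_M$ is an inverter class by
Corollary~\ref{small}(b). Therefore so is $\Mod_\fC(\Sk)$, being the
intersection of $\Mod(\Sk)$ with the inverse images of the $\fC_M$ along the
cocontinuous $\V$-functors $F\mapsto FH$. So it is accessible by
Lemma~\ref{inverter}, and it has $\Psi$-limits by the previous paragraph.
\end{proof}

The same lemmas give the version of the theorem in which the ambient
$\V$-category need not be one of presheaves.

\begin{cor}[{\cite[Theorem~3.18]{LT}}]
Let $\fC$ be a companion for $\Psi$, and let $\K'$ be accessible with
$\Psi$-limits. Let $\A\subseteq\K'$ be accessibly embedded, and non-empty if
some weight in $\Psi$ has empty domain. Then $\A$ is accessible and closed
under $\Psi$-limits if and only if it is $\fC$-virtually reflective.
\end{cor}

\begin{proof}
If $\A$ is accessible and closed under $\Psi$-limits, then each
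$\K'(X,-)|_\A$ is accessible and $\Psi$-continuous, so lies in $\Cd\A$ by the
proof of $(1)\Rightarrow(2)$.

For the converse, embed $\K'$ in a presheaf $\V$-category $\K$ as in (F3); the
embedding preserves $\Psi$-limits. For $X\in\K$, Corollary~\ref{small}(a)
writes $\K(X,-)|_{\K'}$ as a small colimit of representables $\K'(X',-)$. So
$\K(X,-)|_\A$ is a small colimit of small $\V$-functors, and is small. By
Lemmas~\ref{recognition} and~\ref{inverter}, $\A$ is accessible, and contains
any $L$ for which all the $c_{X,L}$ are invertible.

Now $c_{X,L}$ is the canonical map
$\int^{A\in\A}\K(X,A)\otimes\K(A,L)\to\K(X,L)$, whichever presentation is used.
For $L\in\K'$ it is therefore a colimit of maps $c_{X',L}$ with $X'\in\K'$, and
each of these can be computed from a representation or a presentation of type
$\fC$. If $L$ is a $\Psi$-limit of objects of $\A$, then both sides of
$c_{X',-}$ preserve this limit, by (I). So each $c_{X',L}$ is invertible, and
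$L\in\A$.
\end{proof}

\section{Examples}\label{sec:examples}

Companions for many classes $\Psi$, including those of the introduction, are
constructed in \cite[Section~4]{LT}. We add two examples, both with $\V=\Set$,
to explain the provisos in Theorem~\ref{main}.

\begin{es}[{\em Condition \textup{(6)} needs an accessible companion}]
Take $\Psi=\emptyset$. Let $\fC_M$ consist of the infinite sets if $\D$ is a
terminal category, and be all of $[\D,\Set]$ otherwise. Axiom (I) is vacuous.
Axiom (II) holds because a terminal indexing category in a presentation can be
replaced by an equivalent category with two objects. Consider the sketch on the
terminal category with no cylinders and with the identity as its only
cocylinder. Its $\fC$-models are the infinite sets. Their category is not
accessible, since constant idempotents do not split in it.
\end{es}

\begin{es}[{\em The empty category}]
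Let $\Psi$ contain all weights, and let every $\fC_M$ be empty. This is an
accessible companion: a small continuous functor from a complete category to
$\Set$ is representable, by the adjoint functor theorem. A sketch with at least
one cocylinder has no $\fC$-models. So the empty category satisfies (6), but it
fails (1) because it has no terminal object.
\end{es}

\end{document}
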